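\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of Stasinski and Voll's Hyperoctahedral Group Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stasinski and Voll conjectured that the signed distribution of the odd length over any quotient of a hyperoctahedral group is an explicit product. This was proved by Landesman and, independently, by Brenti and Carnevale. We give a short, self-contained proof. It evaluates one sum in two ways, by sliding a single letter to the left and to the right, and does this for two colorings of the positions. It needs neither chessboard elements nor the analogous formula for the symmetric group.
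\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Theorem~\ref{result} below, which was conjectured by Stasinski and Voll \cite[Conjecture 1.6]{SV14}, \cite[Conjecture 1]{SV13}. The polynomials in the theorem appear in the representation zeta functions of a family of nilpotent groups \cite[Theorem C]{SV14}. Up to normalization, they include the numbers of symmetric matrices of each rank over a finite field \cite[Section 1]{SV13}.

The statement requires some notation. Write $[a,b]$ for the set of integers $i$ with $a\le i\le b$. The \emph{hyperoctahedral group} $B_n$ consists of the permutations $w$ of $[-n,n]$ with $w(-i)=-w(i)$ for all $i$, and we write $w=[w(1),\dots,w(n)]$ in examples. Let $l(w)$ be the Coxeter length of $w$ and let $D(w)\subset[0,n-1]$ be its right descent set. The \emph{odd length} of $w$ is
\[
L(w)=\frac12\left|\left\{(i,j)\in[-n,n]^2 \mid i<j,\ w(i)>w(j),\ i\not\equiv j \bmod 2\right\}\right|.
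\]
For $I\subset[0,n-1]$, we sum over the \emph{quotient} $B_n^{I^c}=\{w\in B_n\mid D(w)\subset I\}$.

\begin{eg}\label{first_example}
For $n=2$ and $I=\{0\}$, the quotient consists of the signed permutations $[1,2]$, $[-1,2]$, $[-2,1]$ and $[-2,-1]$. Their lengths are $0,1,2,3$ and their odd lengths are $0,1,2,2$. The sum of $(-1)^{l(w)}X^{L(w)}$ is therefore $1-X+X^2-X^2=1-X$.
\end{eg}

For $k\ge0$, put $(\underline k)!=\prod_{j=1}^{k}(1-X^j)$ and $(\underline k)!!=\prod_{j=1}^{\lfloor k/2\rfloor}(1-X^{2j})$. Given $I=\{i_1<\dots<i_h\}$, put $i_{h+1}=n$ and $\delta_k=i_{k+1}-i_k$. In particular, $i_1=n$ when $I=\emptyset$. Define
\begin{equation}\label{f_equation}
f_{n,I}(X)=\frac{(\underline n)!}{(\underline{i_1})!\cdot\prod_{k=1}^{h}(\underline{\delta_k})!!}.
\end{equation}

\begin{thm}\label{result}
For every $n\ge1$ and every $I\subset[0,n-1]$,
\[
\sum_{w\in B_n^{I^c}}(-1)^{l(w)}X^{L(w)}=f_{n,I}(X).
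\]
\end{thm}

Stasinski and Voll settled three families of cases \cite[Theorem 2]{SV13}. The full theorem is due to Landesman \cite{Lan} and, independently, to Brenti and Carnevale \cite[Theorem 5.4]{BC17}. Landesman cancels terms using several kinds of involution, classifies the elements that survive, and matches survivors in $B_n$ with survivors in $B_{n-1}$. The proof of Brenti and Carnevale is the shortest earlier one we know. They first establish the type A analog conjectured by Klopsch and Voll \cite[Conjecture C]{KV}, by an induction with a number of cases, and then pass to type B with the help of factorization results from \cite{SV13}. Both proofs use the reduction to ``chessboard elements'' of \cite[Lemma 8]{SV13}. Stembridge \cite{Ste} later studied such sums in all finite Weyl groups. He gave sufficient conditions for the sum over a quotient to equal the ratio of the sums over the group and the parabolic subgroup. That equality does not hold for every $I$: in Example~\ref{first_example} the ratio is $1-X^2$.

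Our strategy is to keep $n$ fixed and raise the least element $m$ of $I$ by one. If we allow an extra descent at $m+1$, the letter $w(m+1)$ stands unconstrained between two increasing runs. We evaluate the resulting sum twice, by sliding this letter into either run. Each time, nearly all terms cancel in pairs. This cancellation is due to Brenti and Carnevale: the evaluation on the left is \cite[Proposition 5.3]{BC17}, and the evaluation on the right, for odd $\delta_1$, is \cite[Proposition 5.2]{BC17}. We reprove both.

The new step concerns even $\delta_1$. Here sliding to the right leaves an extra term, in which the parities of $\delta_1$ positions have been switched. We regard the switched parities as a second coloring of the positions and repeat the two evaluations for that coloring. Sliding to the left now gives zero, and this determines the extra term. The type A formula, the factorization results and the chessboard elements all become unnecessary. Our bookkeeping, in which letters carry colors and each exchange has a cost depending on the colors, is modeled on Rosso's quantum shuffles \cite{Ros}, although we use no result about them.

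Section~\ref{background} recalls two standard facts about $B_n$, and Section~\ref{recursion_section} records a recursion for $f_{n,I}(X)$. In Section~\ref{induction} we state the two evaluations as Theorem~\ref{induction_result} and deduce Theorem~\ref{result}. Section~\ref{sliding} describes sliding, and Section~\ref{parts} reads off the two evaluations. Section~\ref{further}, which is not part of the proof, adds a second variable.

\section{Background}\label{background}

The Coxeter generators of $B_n$ are $s_0=(-1\ \ 1)$ and $s_i=(i\ \ i+1)(-i\ \ {-i-1})$ for $1\le i\le n-1$. We quote only the textbook facts \cite[Propositions 1.4.2 and 8.1.2]{BB} that
\[
l(ws_i)=l(w)\pm1
\qquad\text{and}\qquad
D(w)=\{i\in[0,n-1]\mid w(i)>w(i+1)\}.
\]
We view $w$ as the word $w(-n)\cdots w(0)\cdots w(n)$, with the \emph{letter} $w(i)$ in \emph{position} $i$. By the second fact, $D(w)\subset I$ if and only if $w$ is increasing on each of the intervals
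\[
[-i_1,i_1],\quad [i_1+1,i_2],\quad\dots,\quad[i_h+1,n].
\]
We call these intervals the \emph{blocks} of $I$.

\section{The $f_{n,I}(X)$ recursion}\label{recursion_section}

\begin{note}\label{notation}
For nonempty $I\subset[0,n-1]$, put
\[
m=i_1,\qquad \delta=\delta_1,\qquad J=(I\cup\{m+1\})\cap[0,n-1],\qquad I'=J\setminus\{m\}.
\]
The sets $I$, $J$ and $I'$ have the same blocks to the right of position $m+\delta$. Their other blocks are as follows, where $[m+2,m+\delta]$ is omitted if $\delta=1$:
\begin{equation}\label{blocks}
\begin{aligned}
I&:\quad [-m,m],\quad [m+1,m+\delta];\\
J&:\quad [-m,m],\quad \{m+1\},\quad [m+2,m+\delta];\\
I'&:\quad [-m-1,m+1],\quad [m+2,m+\delta].
\end{aligned}
\end{equation}
\end{note}

\begin{prop}\label{recursion}
For nonempty $I$,
\[
(1-X^{m+1})\,f_{n,I'}(X)=
\begin{cases}
f_{n,I}(X)&\text{if $\delta$ is odd,}\\
(1-X^{\delta})\,f_{n,I}(X)&\text{if $\delta$ is even.}
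\end{cases}
\]
\end{prop}

\begin{proof}
Passing from $I$ to $I'$ replaces $(\underline m)!\,(\underline\delta)!!$ by $(\underline{m+1})!\,(\underline{\delta-1})!!$ in the denominator of \eqref{f_equation}.
\end{proof}

\section{The Combinatorial Induction}\label{induction}

To obtain the same recursion for the sums, we replace parity by a general coloring.

\begin{defn}
A \emph{coloring} is a map $c\colon[-n,n]\to\mathbb Z/2\mathbb Z$ with $c(-i)=c(i)$. We view a pair $(w,c)$ as a colored word, in which the letter $w(i)$ has color $c(i)$. Two letters are \emph{out of order} if the larger stands to the left of the smaller. Let $L_c(w)$ be half the number of pairs of differently colored letters that are out of order. For $K\subset[0,n-1]$, put
\[
\wt(w,c)=(-1)^{l(w)}X^{L_c(w)},
\qquad
S_K(c)=\sum_{w\in B_n,\ D(w)\subset K}\wt(w,c).
\]
Let $p$ be the parity coloring $p(i)=i\bmod 2$, so that $S_I(p)$ is the sum in Theorem~\ref{result}. For nonempty $I$, let $\bar p$ be obtained from $p$ by switching the color of each position $i$ with $m+1\le|i|\le m+\delta$.
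\end{defn}

\begin{thm}\label{induction_result}
Let $I$ be nonempty, and use Notation~\ref{notation}.
\begin{enumerate}
\item We have $S_J(p)=(1-X^{m+1})\,S_{I'}(p)$ and $S_J(\bar p)=0$.
\item If $\delta$ is odd, then $S_J(p)=S_I(p)$. If $\delta$ is even, then
\[
S_J(p)=S_I(p)-X^{\delta/2}S_I(\bar p)
\qquad\text{and}\qquad
S_J(\bar p)=S_I(\bar p)-X^{\delta/2}S_I(p).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{result} assuming Theorem~\ref{induction_result}]
Fix $n$ and use downward induction on $i_1=\min(I\cup\{n\})$. If $i_1=n$, then $I=\emptyset$ and both sides equal $1$.

Let $I$ be nonempty. If $\delta$ is even, the two formulas for $S_J(\bar p)$ give $S_I(\bar p)=X^{\delta/2}S_I(p)$. The two formulas for $S_J(p)$ therefore give
\[
(1-X^{m+1})\,S_{I'}(p)=
\begin{cases}
S_I(p)&\text{if $\delta$ is odd,}\\
(1-X^{\delta})\,S_I(p)&\text{if $\delta$ is even.}
\end{cases}
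\]
Since $\min(I'\cup\{n\})=m+1$, we have $S_{I'}(p)=f_{n,I'}(X)$ by induction. Proposition~\ref{recursion} now yields $S_I(p)=f_{n,I}(X)$.
\end{proof}

\section{Sliding}\label{sliding}

\subsection{Sliding Definitions and an Example}

The \emph{move} $s_i$ sends $(w,c)$ to $(ws_i,cs_i)$, where $cs_i=c\circ s_i$. It rearranges the letters, and every letter keeps its color.

\begin{lem}\label{exchange}
Let $i\in D(w)$. Put $e=0$ if $c(i)=c(i+1)$, and $e=1$ otherwise. Then
\[
\wt(w,c)=-X^{e}\,\wt(ws_i,cs_i).
\]
\end{lem}

\begin{proof}
The move changes the parity of $l$. The only pairs of letters whose relative order changes are those in positions $(i,i+1)$ and $(-i-1,-i)$ and, if $i=0$, the pair in positions $(-1,1)$. The last pair has a single color and is never counted. The first two pairs cease to be out of order, and each is differently colored exactly when $e=1$. Hence $L_c(w)=L_{cs_i}(ws_i)+e$.
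\end{proof}

\begin{defn}\label{slide_defn}
Let $c$ be a coloring and let $D(v)\subset J$. By \eqref{blocks}, the letter $x=v(m+1)$ has an increasing run on each side, the one on the right being empty if $\delta=1$. Choose a side. The following table defines an integer $r$, the letters $y_1,\dots,y_r$ of the run (listed starting from the one nearest to $x$), moves $t_1,\dots,t_r$, and a set $K$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{side}& r & y_1,\dots,y_r & t_1,\dots,t_r & K\\ \hline
\text{left}& 2m+1 & v(m),\dots,v(0),\dots,v(-m) & s_m,\dots,s_1,s_0,s_1,\dots,s_m & I'\\
\text{right}& \delta-1 & v(m+2),\dots,v(m+\delta) & s_{m+1},\dots,s_{m+\delta-1} & I
\end{array}
\]
To \emph{slide} $x$ is to apply $t_1,t_2,\dots$ in turn. The $j$th move carries $x$ past $y_j$, and symmetrically $-x$ past $-y_j$.

Call $j\in[1,r]$ \emph{matching} if $y_j$ has the same color as $x$. For $0\le k\le r$, let $d_k$ be the number of non-matching indices in $[1,k]$, and let $c_k=ct_1\cdots t_k$ be the coloring after $k$ moves. The matching indices, $d_k$ and $c_k$ depend on $c$ and on the side, but not on $v$.
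\end{defn}

\begin{eg}
Take $n=2$, $m=1$, $c=p$ and $v=[1,-2]$, so that $x=-2$. With the letters of color $1$ in bold, sliding to the left gives
\[
(2,\mathbf{-1},0,\mathbf{1},-2)
\xrightarrow{s_1}(\mathbf{-1},2,0,-2,\mathbf{1})
\xrightarrow{s_0}(\mathbf{-1},-2,0,2,\mathbf{1})
\xrightarrow{s_1}(-2,\mathbf{-1},0,\mathbf{1},2).
\]
The only matching index is $2$, and Lemma~\ref{exchange} gives $\wt(v,p)=(-X)(-1)(-X)=-X^2$.
\end{eg}

\subsection{The Sliding Lemma}

\begin{lem}[Sliding Lemma]\label{sliding_lemma}
For either side and any coloring $c$,
\[
S_J(c)=T_0+T_1+\dots+T_r,
\qquad\text{where}\qquad
T_k=(-1)^kX^{d_k}S_K(c_k).
\]
If $k$ is matching, then $T_{k-1}+T_k=0$.
\end{lem}

\begin{proof}
Let $M$ be the block of $K$ containing $m+1$. Thus $M=[-m-1,m+1]$ on the left and $M=[m+1,m+\delta]$ on the right. The moves $t_j$ do not touch the other blocks of $K$, and these are also blocks of $J$.

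Let $V_k$ be the set of $v$ with $D(v)\subset J$ in which $x$ is out of order with exactly $k$ letters of the run. Since the run is increasing, these letters are $y_1,\dots,y_k$. So the first $k$ moves bring $x$ to its sorted place in the run, and on the left side they do the same for $-x$. Hence $w=vt_1\cdots t_k$ is increasing on $M$, and $D(w)\subset K$.

Conversely, let $D(w)\subset K$ and apply $t_k,\dots,t_1$ in turn. These moves carry one letter in $M$ to position $m+1$, and its negative to position $-m-1$. The remaining letters in $M$ stay in increasing order and form the run. The moved letter is out of order with exactly the $k$ letters of the run that it has passed. Thus $v\mapsto vt_1\cdots t_k$ is a bijection from $V_k$ to $\{w\mid D(w)\subset K\}$.

For $v\in V_k$ and $j\le k$, the $j$th move is applied at a descent. This descent is formed either by $x$ and $y_j$ or by their negatives, which have the same respective colors. Applying Lemma~\ref{exchange} $k$ times gives
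\[
\wt(v,c)=(-1)^kX^{d_k}\wt(vt_1\cdots t_k,\,c_k).
\]
So $V_k$ contributes $T_k$ to $S_J(c)$, which proves the first claim.

If $k$ is matching, then $d_k=d_{k-1}$. The $k$th move then exchanges only letters of equal color, so also $c_k=c_{k-1}$. Hence $T_k=-T_{k-1}$.
\end{proof}

\section{Parts 1 and 2 of Theorem~\ref{induction_result}}\label{parts}

Both parts follow from Lemma~\ref{sliding_lemma} once we list the matching indices. Note that $T_0=S_K(c)$.

\begin{proof}[Proof of Part 1]
Slide to the left. Under both $p$ and $\bar p$, the letter $y_j$ has color $m+1-j \bmod 2$.

For $c=\bar p$, the letter $x$ has color $m\bmod 2$, so the matching indices are $1,3,\dots,2m+1$. All the terms $T_0,\dots,T_{2m+1}$ cancel in pairs, and $S_J(\bar p)=0$.

For $c=p$, the matching indices are $2,4,\dots,2m$, so only $T_0$ and $T_{2m+1}$ remain, and $d_{2m+1}=m+1$. The product $t_1\cdots t_{2m+1}$ is the transposition of $m+1$ and $-m-1$, so $c_{2m+1}=p$. Therefore $S_J(p)=S_{I'}(p)-X^{m+1}S_{I'}(p)$.
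\end{proof}

\begin{proof}[Proof of Part 2]
Slide to the right, with $c\in\{p,\bar p\}$. The colors alternate on $[m+1,m+\delta]$, so the matching indices are the even numbers in $[1,\delta-1]$. If $\delta$ is odd, only $T_0=S_I(c)$ remains.

If $\delta$ is even, only $T_0$ and $T_{\delta-1}$ remain, and $d_{\delta-1}=\delta/2$. Thus $S_J(c)=S_I(c)-X^{\delta/2}S_I(c_{\delta-1})$. The $\delta-1$ moves together rotate the letters in $[m+1,m+\delta]$ by one place. Rotating an alternating sequence of even length by one place switches the color in every position. So $c_{\delta-1}=\bar p$ if $c=p$, and $c_{\delta-1}=p$ if $c=\bar p$.
\end{proof}

This completes the proof of Theorem~\ref{induction_result}, and hence of Theorem~\ref{result}.

\section{A Further Refinement}\label{further}

The same argument can also keep track of the number $a(w)$ of odd $j\in[1,n]$ with $w(j)<0$. Multivariate refinements of this kind are studied in \cite{BC19} and \cite{Ste}, and we include this one only to illustrate the method.

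\begin{prop}
For every $n\ge1$ and every $I\subset[0,n-1]$,
\[
\sum_{w\in B_n^{I^c}}(-1)^{l(w)}Y^{a(w)}X^{L(w)}
=f_{n,I}(X)\prod_{\substack{i_1<j\le n\\ j\text{ odd}}}\frac{1-YX^j}{1-X^j}.
\]
\end{prop}

\begin{proof}
Multiply $\wt(w,c)$ by $Y$ for each $j\in[1,n]$ with $w(j)<0$ and $c(j)\ne c(0)$. Lemma~\ref{exchange} is unchanged for $i\ge1$, while for $i=0$ its factor becomes $-(YX)^e$. So $T_k$ gains a factor $Y$ exactly when $t_j=s_0$ for a non-matching $j\le k$, and matching indices give the same cancellations as before. The only surviving term affected is $T_{2m+1}$ in Part 1, for $c=p$ and $m+1$ odd. In that case $1-X^{m+1}$ is replaced by $1-YX^{m+1}$, and the induction of Section~\ref{induction} gives the formula.
\end{proof}

\end{document}
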